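\documentclass[12pt,aps,preprint,prl,amsmath,amssymb]{revtex4}

\def\da{^\dagger}
\newcommand{\Op}[1]{{\boldsymbol{\mathrm{\hat{#1}}}}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\ee}{\mathsf{e}}

\begin{document}

\title{Factorial Complexity of Optimal Control for Unitary Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
The field that executes a quantum gate on $K$ of the $N$ levels of a system has
to be found by a classical computation. Assuming the Exponential Time
Hypothesis, the worst-case cost of this computation at inverse polynomial
accuracy is shown to be $(N!)^{\Theta(K)}$ for $K\le N/\log N$, and at least
$2^{\Omega(N^2)}$ for larger registers. The lower bounds hold for every
algorithm, and the factorial scaling already appears for the Hadamard gate. A
nearly exponential cost remains when one only asks whether the best fidelity is
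close to one or close to zero.
\\

\noindent{PACS number(s): 03.67.Lx 32.80.Qk 02.30.Yy 89.70.Eg}
\end{abstract}

\maketitle

A quantum processor executes a gate when an external field steers its evolution
operator onto a prescribed unitary transformation. In a molecule the register
occupies only some of the levels that the field excites, and a single shaped
pulse can replace a long sequence of elementary operations. That pulse has to be
designed beforehand on a classical computer. The cost of the design therefore
limits the size of the transformation that can be packed into one pulse.

Palao and Kosloff \cite{pk02} formulated the design as an optimal control
problem for the evolution operator and solved it by a Krotov iteration. They
observed that the number of iterations grew exponentially or factorially with
the number of levels, and gave a heuristic argument for a factorial law. To
reduce the cost they imposed the target on the register alone. Later
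calculations found an exponential growth for the Fourier transform \cite{pk03},
and a strong dependence of the scaling on the Hamiltonian \cite{moore11}. These
observations concern particular local searches. Such searches meet no traps at
regular fields \cite{rabitz05}, but can be trapped at singular ones \cite{fs13}.
Global methods based on dynamic programming \cite{sridharan08,sridharan10} and
on polynomial optimization \cite{bondar22,naceur26} are also available. None of
this work shows whether the factorial cost belongs to the method or to the
problem.

Hardness theorems are known for related tasks. Bondar and Pechen \cite{bondar20}
proved that control with a finite set of pulses and unbounded duration is
undecidable. The closest result is due to Bittel and Kliesch \cite{bittel21}.
They showed that optimizing a parametrized circuit is NP-hard even when the
matrices are given explicitly, and even when the circuit alternates between two
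Hamiltonians. Their reductions from maximum cut give at most a simple
exponential in the dimension, and the form of the control is fixed in advance.
In the present work the field is an arbitrary function of time. The factorial
law is proved as a worst-case statement about all algorithms, and its dependence
on the size of the register is determined.

The system has $N$ levels and is driven by one real field. With $\hbar=1$,
\begin{equation}\label{eq:schr}
i\,\frac{\partial\Op{U}(t)}{\partial t}
=\left[\Op{H}_0-\Op{\mu}\,\epsilon(t)\right]\Op{U}(t)\,,
\qquad \Op{U}(0)=\openone\,.
\end{equation}
The register is spanned by $K$ orthonormal states $|j\rangle$, and the target
$\Op{O}$ is a unitary transformation of this subspace. The objective of
Ref.~\cite{pk02}, normalized to one, is
\begin{equation}\label{eq:F}
F[\epsilon]=\frac1K\Big|\sum_{j=1}^{K}\langle j|\Op{O}\da\Op{U}(T)|j\rangle\Big|
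=1-\frac1{2K}\min_\phi\sum_{j=1}^K
\big\|(\Op{U}(T)-e^{i\phi}\Op{O})|j\rangle\big\|^2\,.
\end{equation}
As in that work the energy of the pulse is limited. In suitable units,
\begin{equation}\label{eq:power}
\int_0^T\epsilon(t)^2\,dt\le T\,,\qquad \|\Op{H}_0\|,\ \|\Op{\mu}\|\le1\,.
\end{equation}
Let $F^*$ be the supremum of $F$ over these fields. The control problem is to
compute $F^*$ to within $\delta$, given the matrices, $T$ and $\delta$. The
duration and the accuracy are polynomial: $1\le T,\,1/\delta\le N^A$ for a
constant $A$. Changing $\Op{H}_0$ and $\Op{\mu}$ by $\xi$ in norm changes $F$ by
at most $2T\xi$, so the input is needed only to $O(\log N)$ binary places.
Logarithms are to base two.

The Exponential Time Hypothesis (ETH) states that, for some $\sigma>0$, the
satisfiability of Boolean formulas with three literals per clause (3SAT) cannot
be decided in time $O(2^{\sigma n_c})$. By the sparsification lemma
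\cite{ipz01}, it makes no difference whether $n_c$ counts variables or clauses,
and here it counts clauses. Three statements will be proved.

(I) {\it The value $F^*$ to within $\delta$, and a field with
$F\ge F^*-\delta$, can be computed in time $2^{O(NK\log N)}=(N!)^{O(K)}$.}

(II) {\it Assume ETH, and let $A$ be a sufficiently large constant. Let the
register size $K=K(N)\le N$ be computable in time polynomial in $N$, with
$K(N+1)\le2K(N)$. Then there is $\sigma>0$ such that no algorithm solves the
control problem in time}
\begin{equation}\label{eq:main}
O\big(2^{\,\sigma N\min\{K\log N,\;N\}}\big)\,.
\end{equation}
{\it This remains true for controllable systems. For $K\le N/2$ the target can
be fixed to be the $K$-level Fourier transform, which for $K=2$ is the Hadamard
gate.}

(III) {\it Fix a gate $\Op{O}$ and a number $0<\xi<1/2$. It is NP-hard to
distinguish $F^*\ge1-\xi$ from $F^*\le\xi$, and under ETH this cannot be done in
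time $2^{O(N^{1-\xi})}$. The same holds if the limit on the pulse energy is
removed.}

Statement (II) is the main result. Together with (I) it fixes the complexity at
$(N!)^{\Theta(K)}$ for $K\le N/\log N$.

The algorithm behind (I) is ordinary dynamic programming, which was applied to
gate synthesis in Ref.~\cite{sridharan08}. Only an estimate of its error and
cost is needed. Throughout,
\[
w(t)=\int_0^t\epsilon(t')\,dt'
\]
denotes the pulse area. Divide $[0,T]$ into $\lceil 6T^2/\delta\rceil$ steps of
equal length $h$, and replace a field by its average on each step. The area is
unchanged at the ends of a step, and inside it changes by at most the integral
of $|\epsilon|$ over the step. The operator $e^{-i\Op{\mu}w}\Op{U}$ is generated
by $e^{-i\Op{\mu}w}\Op{H}_0e^{i\Op{\mu}w}$, whose derivative with respect to $w$
has norm at most $2$. Hence $\Op{U}(T)$ changes by at most
$2h\int|\epsilon|\,dt\le2hT$. Rounding the amplitudes toward zero to multiples
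of $h$ adds at most $hT$. Neither operation increases the energy, and together
they lower $F$ by at most $\delta/2$. The energy is now a multiple of $h^3$, so
both the amplitude and the energy take only polynomially many values.

The register columns of $\Op{U}(t)$ form a point of the cube $[-1,1]^{2NK}$,
which is divided into cubic cells of diameter $\delta h/4T$. At each step every
stored pulse is extended by every amplitude that Eq.~(\ref{eq:power}) allows.
Then one pulse is retained for each cell and each value of the energy spent.
Unitary evolution preserves distances. By induction, each allowed pulse of $k$
steps has a stored pulse of the same energy whose point lies within
$k\delta h/4T$ of its own. The best pulse stored at time $T$ thus has
$F\ge F^*-3\delta/4$, which leaves $\delta/4$ for arithmetic errors. There are
$(NT/\delta)^{O(NK)}$ cells, and (I) follows.

The lower bounds are obtained from two models. The first, which proves (II),
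shows that the size of this table cannot be avoided. Some of its levels force
the field to be a train of identical pulses. Others leave only one binary choice
in the timing of each pulse. Each of the remaining amplitudes, about $NK$ in
number, tests about $\log N$ equations on these choices. Packing equations into
the digits of a number is a familiar device from subset-sum reductions. Lower
bounds of factorial type for discrete problems were developed in
Refs.~\cite{lms18,kpw20}. The construction has seven steps.

(i) A 3SAT formula with $n_c$ clauses is first turned into linear equations. As
in the standard reduction to one-in-three satisfiability \cite{schaefer78}, a
clause $l_1\vee l_2\vee l_3$ is true if and only if four new variables can be
chosen so that each of the triples $(\bar l_1,v_1,v_2)$, $(l_2,v_2,v_3)$ and
$(\bar l_3,v_3,v_4)$ has exactly one true member. With true $=1$ and false
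$=-1$, this says that each triple sums to $-1$. Write each of these equations
twice, the second time multiplied by $-1$. Every variable then occurs equally
often with either sign.

Introduce an unknown $z_k=\pm1$, $0\le k<n=18n_c$, for each signed term. Arrange
the terms of each variable on a cycle with alternating signs, and require
neighbors to sum to zero. The edges of an even cycle split into two perfect
matchings, which coincide for a cycle of length two. The formula is therefore
satisfiable if and only if the system
\begin{equation}\label{eq:sys}
\sum_{k\in B}z_k=c_B\,,\qquad B\in{\cal P}_r\,,\quad r=1,2,3\,,
\end{equation}
has a solution. Here each ${\cal P}_r$ is a partition of $\{0,\dots,n-1\}$. The
first consists of triples with $c_B=\pm1$, and the other two consist of pairs
with $c_B=0$.

(ii) The system is encoded with two integers $d\ge2$ and $1\le R\le d$ such that
\begin{equation}\label{eq:cap}
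n\le d\,\min\{R\log d,\;d\}\,.
\end{equation}
Put $J=\lceil\log d\rceil$. By Eq.~(\ref{eq:cap}), the blocks $B$ of each
partition can be given distinct labels $(s_B,j_B)$ with $0\le s_B<Rd$ and
$0\le j_B<J$. Let $m_r$ and $q_r$ be the smallest powers of the prime $2r+1$
with $m_r\ge Rd$ and $q_r\ge4\cdot8^J$, and set
\[
p_r=m_rq_r\,,\qquad P=p_1p_2p_3\,,\qquad L=2Pn\,,\qquad T=2\pi L\,.
\]
The number $P$ is odd and at least $2n$. By the Chinese remainder theorem there
are integers $\alpha_k$ such that
\begin{equation}\label{eq:crt}
\alpha_k\equiv s_B+m_r8^{j_B}\pmod{p_r}\qquad
\mbox{whenever }k\in B\in{\cal P}_r\,.
\end{equation}
With $\ee(x)=e^{2\pi ix}$, the Fourier coefficients $g_\nu$ are defined by
\begin{equation}\label{eq:g}
\ee(-\alpha_k/P)=\sum_{\nu=0}^{n-1}g_\nu\,\ee(\nu k/n)\,,\qquad 0\le k<n\,.
\end{equation}
They satisfy $|g_\nu|\le1$, and $P$ and $T$ are polynomial in $d$. Below,
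$\tO(x)$ denotes a number, vector or matrix of norm at most $d^Cx$, where $C$ is
an absolute constant.

(iii) The model senses the field through the integrals
\begin{equation}\label{eq:I}
I(\omega,\beta)=\int_0^Te^{i[\omega t+\beta w(t)]}\,dt\,.
\end{equation}
A field is called binary if it equals $0$ or $1$ throughout each slot
$(2\pi u,2\pi u+2\pi)$, $0\le u<L$. Suppose that it has $n$ pulses, that is, it
equals $1$ exactly in the slots $u_0<\dots<u_{n-1}$. Modulo $2\pi$, the area is
$t$ during a pulse and $0$ otherwise. Therefore
\begin{equation}\label{eq:guard}
I(0,1)=2\pi(L-n)\,,\qquad I(-1,1)=2\pi n\,,\qquad I(-1,2)=0\,.
\end{equation}
If $\omega L$ and $\beta n$ are integers, the exponential in Eq.~(\ref{eq:I})
equals $1$ at both ends. Integrating its derivative gives
$\omega I=-\beta\int\epsilon\,e^{i(\omega t+\beta w)}dt$. For $\omega,\beta>0$
it follows that
\begin{equation}\label{eq:S}
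I(\omega,\beta)=f(\omega,\beta)\sum_{k=0}^{n-1}\ee(\omega u_k+\beta k)\,,\qquad
f(\omega,\beta)=\frac{i\beta}{\omega}\,\frac{\ee(\omega+\beta)-1}{\omega+\beta}\,.
\end{equation}

Conversely, Eq.~(\ref{eq:guard}) forces a field to be binary. For any field,
\begin{eqnarray}
G&\equiv&\int_0^T[1-\cos w]\,[1-\cos(w-t)]\,dt\nonumber\\
&=&T-{\rm Re}\Big[I(0,1)+I(-1,1)-\frac12I(-1,2)\Big]\,,\label{eq:G}
\end{eqnarray}
and this vanishes for the values in Eq.~(\ref{eq:guard}). The following stable
version is needed.

{\it If $\int\epsilon^2dt\le T$ and $G<\gamma^6/(64\pi^4T)$, with
$0<\gamma\le1$, then some binary field has an area $w'$ with
$|w(t)-w'(t)|\le5\gamma$ for all $t$.}

To prove it, suppose that at some time both $w$ and $w-t$ are at distance at
least $\gamma$ from $2\pi\mathbb{Z}$. On an adjacent interval of length
$\gamma^2/16T$ the time changes by at most $\gamma/4$, and by the Schwarz
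inequality so does $w$. Both distances remain at least $\gamma/2$ there. Since
$1-\cos x\ge2x^2/\pi^2$ for $|x|\le\pi$, the nonnegative integrand of $G$ is at
least $\gamma^4/4\pi^4$ on this interval, which contradicts the hypothesis.
Hence $w(t)$ is always closer than $\gamma$ to one of the lines $w=2\pi j$ or
$w=t+2\pi j$, with $j$ an integer.

For $2\pi u+2\gamma\le t\le2\pi(u+1)-2\gamma$ these lines are at least $2\gamma$
apart, so the continuous function $w$ follows just one of them. For
$|t-2\pi u|\le2\gamma$ the area is within $3\gamma<\pi$ of $2\pi\mathbb{Z}$, and
thus of a single point $2\pi n_u$, where $n_0=0$. At $t=2\pi u$ the lines
followed in the adjacent slots take values in $2\pi\mathbb{Z}$ within
$6\gamma<2\pi$ of $2\pi n_u$, so they pass through this point. The lines
therefore join into the area $w'$ of a binary field, and
$|w-w'|\le3\gamma+2\gamma$, as claimed.

(iv) Each level $x$ of the model is either lower or upper, and carries two
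numbers $(E_x,\beta_x)$. The Hamiltonian is given by
\begin{equation}\label{eq:ham}
\Op{H}_0=\sum_xE_x|x\rangle\langle x|+\frac{\theta}{T}\,\Op{\Pi}
+\theta^3(\Op{M}+\Op{M}\da)\,,\qquad
\Op{\mu}=-\sum_x\beta_x|x\rangle\langle x|\,,
\end{equation}
where $\Op{\Pi}$ projects on the upper levels, $\Op{M}$ maps lower levels to
upper ones, and $0<\theta<1$ is a small parameter. The constants in $\tO$ do not
depend on $\theta$. The normalization of the matrices is postponed to step
(vii). The levels form the following groups, and $\Op{M}$ acts only within each
group:
\[
\begin{array}{l|l|l|c}
\mbox{group}&\mbox{lower }(E,\beta)&\mbox{upper }(E,\beta)&\mbox{coupling}\\
\hline
\mbox{guard}&(0,0)&(0,1),\ (-1,1),\ (-1,2)&1\\
\mbox{area}&(-2\pi n/T^2,\ 1/T)&\mbox{none}&\\
\mbox{timing}&(0,\ -b/n)&(1/P,\ 1+ad/n)&g_{ad+b}/f\\
\mbox{test }r=1,2,3&(-\ell/m_r,\ 0)&(1/2+1/p_r+aR/m_r,\ 1)&1/f
\end{array}
\]
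In the timing group $0\le a,b<d$, and the coupling is zero if $ad+b\ge n$. Since
$n\le d^2$, every $g_\nu$ occurs exactly once. In test group $r$, $0\le\ell<R$
and $0\le a<m_r/R$. There are at most $20d+5$ levels in all.

The factor $f$ is evaluated at the difference $(\omega,\beta)$ between the upper
and the lower level. In the timing group
$1+1/P\le\omega+\beta\le2-1/P$, because $P\ge2n$. In test group $r$ the distance
from $\omega+\beta$ to the integers is at least $1/(2p_r)$, because $p_r$ is
odd. Hence $1/f=\tO(1)$ and $\Op{M}=\tO(1)$. Except for the area level, all
$E_xL$ and $\beta_xn$ are integers.

Define the matrix $\Op{Y}$ by $Y_{yx}=M_{yx}\,I(E_y-E_x,\beta_y-\beta_x)$. The
field enters only the diagonal part of the Hamiltonian. First order perturbation
theory in $\Op{M}$ therefore gives, uniformly for all fields,
\begin{equation}\label{eq:U}
\Op{U}(T)=\Op{D}_w\left[\openone-i\theta^3(\Op{Y}+\Op{Y}\da)\right]+\tO(\theta^4)\,,
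\end{equation}
with
$\Op{D}_w=e^{-i\theta\Op{\Pi}}\sum_xe^{-i[E_xT+\beta_xw(T)]}|x\rangle\langle x|$.
The error consists of the Dyson remainder, which is at most
$(\theta^3T\|\Op{M}\|)^2/2$, and of the effect of dropping a factor
$e^{i\theta t/T}$ from the first order term. When $w(T)=2\pi n$, the matrix
$\Op{D}_w$ equals $\Op{D}=e^{-i\theta\Op{\Pi}}$.

For a binary field with $n$ pulses, Eq.~(\ref{eq:S}) gives the timing elements
of $\Op{Y}$. With $\nu=ad+b$, and using Eq.~(\ref{eq:g}),
\begin{equation}\label{eq:timing}
Y^{\rm tim}_\nu=g_\nu\sum_k\ee\Big(\frac{u_k}{P}+\frac{\nu k}{n}\Big)\,,\qquad
\sum_\nu Y^{\rm tim}_\nu=\sum_k\ee\Big(\frac{u_k-\alpha_k}{P}\Big)\,.
\end{equation}
Suppose in addition that $u_k\equiv\alpha_k\pmod P$ for all $k$, and put
$z_k=(-1)^{u_k}$. With $\nu=aR+\ell$, Eqs.~(\ref{eq:crt}) and (\ref{eq:S}) give
the elements of test group $r$,
\begin{equation}\label{eq:test}
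Y^{(r)}_\nu=\sum_{B\in{\cal P}_r}\Big(\sum_{k\in B}z_k\Big)\,
\ee\Big(\frac{\nu s_B}{m_r}+\frac{s_B}{p_r}+\frac{8^{j_B}}{q_r}\Big)\,.
\end{equation}

A reference matrix $\Op{Y}_*$ can now be written down without solving
Eq.~(\ref{eq:sys}). Its guard elements are those of Eq.~(\ref{eq:guard}). Its
timing elements are those of Eq.~(\ref{eq:timing}) with $\alpha_k$ in place of
$u_k$. Its test elements are those of Eq.~(\ref{eq:test}) with $c_B$ in place of
$\sum_{k\in B}z_k$. Set
\[
\Op{Z}=\frac{-i\theta^3}{e^{i\theta}-1}\,\Op{Y}_*=\tO(\theta^2)\,,\qquad
\Op{W}=\exp(\Op{Z}-\Op{Z}\da)\,.
\]
Since $\Op{D}\da\Op{Z}\Op{D}-\Op{Z}=-i\theta^3\Op{Y}_*$, expansion to first
order in $\Op{Z}$ gives
\begin{equation}\label{eq:V}
\Op{V}\equiv\Op{W}\Op{D}\Op{W}\da
=\Op{D}\left[\openone-i\theta^3(\Op{Y}_*+\Op{Y}_*\da)\right]+\tO(\theta^4)\,.
\end{equation}

For $1\le\ell<R$, let $|\psi_\ell\rangle$ be the normalized equal superposition
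of the three lower test levels with index $\ell$. Let $|\psi_0\rangle$ be the
normalized equal superposition of the other $d+5$ lower levels. The $R$ states
\[
|\chi_\ell\rangle=\Op{W}|\psi_\ell\rangle=|\psi_\ell\rangle+\tO(\theta^2)
\]
are orthonormal and are left fixed by $\Op{V}$. The register will be either
their span, with the identity as target, or the whole space, with $\Op{V}$ as
target. In both cases the target coincides with $\Op{V}$ on the register. The
accuracy is chosen as $\delta=\theta^7$.

(v) Suppose that Eq.~(\ref{eq:sys}) has a solution $z$. Since $P$ is odd, there
are integers $2Pk\le u_k<2P(k+1)$ with $u_k\equiv\alpha_k\pmod P$ and
$(-1)^{u_k}=z_k$. The binary field with these pulses obeys the energy limit, and
it has $\Op{Y}=\Op{Y}_*$ and $\Op{D}_w=\Op{D}$. By Eqs.~(\ref{eq:U}) and
(\ref{eq:V}), $\Op{U}(T)-\Op{V}=\tO(\theta^4)$. Equation~(\ref{eq:F}) then gives
\begin{equation}\label{eq:yes}
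1-F=\tO(\theta^8)\le\delta/2
\end{equation}
for small $\theta$.

(vi) Conversely, suppose that some field with $\int\epsilon^2dt\le T$ has
$F\ge1-4\delta$. By Eq.~(\ref{eq:F}) there is a phase $\phi$ such that
\begin{equation}\label{eq:close}
(\Op{U}(T)-e^{i\phi}\Op{V})|\chi_\ell\rangle=\tO(\theta^{7/2})\,,
\qquad 0\le\ell<R\,.
\end{equation}
In particular $(\Op{D}_w-e^{i\phi}\Op{D})|\psi_0\rangle=\tO(\theta^2)$. The
component on the lower guard level gives $e^{i\phi}=1+\tO(\theta^2)$. The
component on the area level then gives $e^{-i[w(T)-2\pi n]/T}=1+\tO(\theta^2)$.
This exponent has modulus at most $2$, because $|w(T)|\le T$. Therefore
$w(T)=2\pi n+\tO(\theta^2)$ and $\Op{D}_w=\Op{D}+\tO(\theta^2)$.

The projection of the left side of Eq.~(\ref{eq:close}) on the upper levels is
\[
(\Op{D}_w-e^{i\phi}\Op{D})\,\Op{\Pi}|\chi_\ell\rangle
-i\theta^3(\Op{D}_w\Op{Y}-e^{i\phi}\Op{D}\Op{Y}_*)|\chi_\ell\rangle
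+\tO(\theta^4)\,.
\]
The first term is $\tO(\theta^4)$, since
$\Op{\Pi}|\chi_\ell\rangle=\tO(\theta^2)$. The second is
$-i\theta^3e^{-i\theta}(\Op{Y}-\Op{Y}_*)|\psi_\ell\rangle+\tO(\theta^5)$. It
follows that
\begin{equation}\label{eq:Yclose}
(\Op{Y}-\Op{Y}_*)|\psi_\ell\rangle=\tO(\theta^{1/2})\,.
\end{equation}

The guard components of Eq.~(\ref{eq:Yclose}), inserted in Eq.~(\ref{eq:G}),
give $G=\tO(\theta^{1/2})$. By step (iii) there is a binary field whose area
differs from $w$ by $\tO(\theta^{1/12})$ at all times. For small $\theta$ its
final area must be $2\pi n$, so it has exactly $n$ pulses, in slots $u_k$.
Replacing $w$ by $w'$ changes $I(\omega,\beta)$ by at most
$|\beta|T\max|w-w'|$. The matrix $\Op{Y}'$ of the binary field thus satisfies
\begin{equation}\label{eq:Ybin}
(\Op{Y}'-\Op{Y}_*)|\psi_\ell\rangle=\tO(\theta^{1/12})\,.
\end{equation}

Take $\ell=0$ and add the components on the upper timing levels. By
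Eq.~(\ref{eq:timing}),
\[
\sum_k\left[1-\cos\frac{2\pi(u_k-\alpha_k)}{P}\right]=\tO(\theta^{1/12})\,.
\]
Each term is either zero or at least $8/P^2$. For small $\theta$, therefore,
$u_k\equiv\alpha_k\pmod P$ for all $k$, and Eq.~(\ref{eq:test}) applies with
$z_k=(-1)^{u_k}$.

It remains to show that $z$ solves Eq.~(\ref{eq:sys}). Suppose that an equation
of ${\cal P}_r$ fails, and define
\[
\Delta_s=\sum_{B\in{\cal P}_r,\ s_B=s}\Big(\sum_{k\in B}z_k-c_B\Big)\,
\ee(8^{j_B}/q_r)\,.
\]
The residuals in parentheses belong to $\{0,\pm2,\pm4\}$. Choose $s$ for which
one of them is nonzero, and let $j$ be the largest $j_B$ with a nonzero residual
in $\Delta_s$. All the angles $x=2\pi8^{j_B}/q_r$ lie in $(0,\pi/2]$, where
$2x/\pi\le\sin x\le x$. Hence
\[
|{\rm Im}\,\Delta_s|\ge\frac{8\cdot8^j}{q_r}
-\frac{8\pi}{q_r}\sum_{j'<j}8^{j'}
\ge\Big(8-\frac{8\pi}{7}\Big)\frac{8^j}{q_r}>\frac4{q_r}\,.
\]
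The elements of $\Op{Y}'-\Op{Y}_*$ in test group $r$ are
$\sum_s\ee(\nu s/m_r)\,\ee(s/p_r)\Delta_s$, and $\nu=aR+\ell$ takes all the
values $0,\dots,m_r-1$. By Parseval's identity one of these elements exceeds
$4/q_r$ in modulus. But each $|\psi_\ell\rangle$ contains exactly one lower
level of this group, so by Eq.~(\ref{eq:Ybin}) every element is
$\tO(\theta^{1/12})$. For small $\theta$ this is a contradiction, and $z$ is a
solution.

Each of the finitely many smallness conditions on $\theta$ asks that a fixed
power of $\theta$ be below a fixed negative power of $d$. All are met by
$\theta=d^{-C}$ with a large absolute constant $C$. Thus $F^*\ge1-\delta/2$ if
the formula is satisfiable, and $F^*\le1-4\delta$ if it is not.

(vii) The model is finally embedded in a system with given $N$ and $K$. Take
$d=\lfloor N/50\rfloor$, so that the model has at most $N/2$ levels. If $K>N/2$,
take $R=d$ and place the whole model in the register, with target $\Op{V}$.
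Uncoupled levels of zero energy, on which the target is the identity, complete
the register.

If $K\le N/2$, let the target be the Fourier transform. Its fourth power is the
identity, so one of its eigenvalues has multiplicity at least $K/4$. By shifting
the energy origin this eigenvalue can be taken to be $1$. Set
$R=\min\{\lceil K/4\rceil,d\}$ and identify $R$ of the corresponding
eigenvectors with the states $|\chi_\ell\rangle$. The other $K-R$ eigenvectors
are assigned to uncoupled levels whose energies produce the required phases at
time $T$. In both cases further uncoupled levels bring the total to $N$. The
added levels evolve exactly as the target requires and $K=\tO(1)$, so steps (v)
and (vi) are unaffected.

Dividing $\Op{H}_0$ and $\Op{\mu}$ by a common polynomial factor, and
multiplying $T$ by it, enforces Eq.~(\ref{eq:power}) without changing $F^*$. The
matrices are computed in polynomial time and rounded so that $F^*$ changes by
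less than $\delta/8$.

To make the system controllable, take a fixed controllable pair
$(\Op{H}',\Op{\mu}')$, such as a ladder with energies $j^2$ and unit nearest
neighbor couplings. There are $N^2-1$ nested commutators of this pair, each of
length at most $N^2$, whose traceless parts are linearly independent. Form the
same commutators for $(\Op{H}_0+x\Op{H}',\Op{\mu}+x\Op{\mu}')$. Their
determinant is a polynomial in $x$ of degree at most $N^4$, with nonzero leading
coefficient. Among any $N^4+1$ values of $x$, one therefore gives a controllable
system, and it is found by computing the dimension of the Lie algebra. The
values can be taken polynomially small, so that $F^*$ again changes by less than
$\delta/8$.

An estimate of $F^*$ to within $\delta$ now decides the formula. The right side
of Eq.~(\ref{eq:cap}) is within constant factors of $N\min\{K\log N,N\}$. Choose
the least $N\ge100$ for which Eq.~(\ref{eq:cap}) holds. Because
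$K(N)\le2K(N-1)$, this choice has $N\min\{K\log N,N\}=O(n_c)$. An algorithm with
the running time of Eq.~(\ref{eq:main}) would then solve 3SAT in time
$O(2^{C\sigma n_c})$ for a constant $C$. For small $\sigma$ this contradicts
ETH, and (II) is proved.

The same instances cover other common formulations. The field of step (v) has
$|\epsilon|\le1$ and gives the correct global phase. The bound therefore also
holds with a limit on the amplitude, and with the real part of the sum in
Eq.~(\ref{eq:F}) in place of its modulus. It holds as well for the penalized
functional $F-\lambda\int\epsilon^2dt$ with no constraint. Indeed, for
$\lambda=4\delta/T$ a field that violates Eq.~(\ref{eq:power}) pays more than
$4\delta$, while the field of step (v) pays only $2\delta/P$. Moreover, the
fidelity of a piecewise constant field can be evaluated in polynomial time, so
finding a nearly optimal field is at least as hard as estimating $F^*$. Under
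ETH, any iteration whose initial guess and sweeps take polynomial time,
including that of Ref.~\cite{pk02}, needs $(N!)^{\Omega(1)}$ sweeps in the worst
case to optimize a Hadamard gate to within $\delta$.

The second model proves (III), and shows that the difficulty is not caused only
by high accuracy. It starts from $m$ equations $z_kz_{k'}z_{k''}=c_B$, with
$B=\{k,k',k''\}$ and $c_B=\pm1$, in the unknowns $z_1,\dots,z_n=\pm1$. A
repeated unknown is cancelled, so that each $B$ has one or three elements. Let
$v$ be the largest fraction of the equations that can be satisfied together.
Moshkovitz and Raz \cite{mr10}, strengthening a theorem of H{\aa}stad
\cite{hastad01}, gave a polynomial time reduction from 3SAT to such systems with
$m=n_c^{1+o(1)}$. A satisfiable formula yields $v\ge1-o(1)$, and an
unsatisfiable one yields $v\le1/2+o(1)$.

The Hilbert space is a direct sum of one block of at most $27$ levels for each
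equation. The block consists of one spin $1$ for each $k\in B$, with the
Hamiltonian
\begin{equation}\label{eq:spin}
\Op{H}_B(t)=\sum_{k\in B}\left[k\,\Op{S}_z^{(k)}+\epsilon(t)\,\Op{S}_x^{(k)}\right]
+\frac{\pi(1-c_B)}{2T}\,,\qquad T=2\pi n^3\,.
\end{equation}
Whatever the field, all spins with the frequency $k$ undergo the same rotation.
The return amplitude $\zeta_k$ of the state $S_z=0$ is the $zz$ element of this
rotation, so it is real and lies in $[-1,1]$. Let $|\psi\rangle$ be the equal
superposition over the blocks of the states with all $S_z=0$. Then
\begin{equation}\label{eq:multi}
\langle\psi|\Op{U}(T)|\psi\rangle=\frac1m\sum_Bc_B\prod_{k\in B}\zeta_k\,.
\end{equation}
The right side is affine in each $\zeta_k$, so its extremes occur at
$\zeta_k=\pm1$. The same observation is used for maximum cut in
Ref.~\cite{bittel21}. The right side also changes sign when all the $\zeta_k$
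do. Its modulus is therefore at most $2v-1$ for every field, however strong.

This value is nearly attained. For an optimal assignment $z$ take
\[
\epsilon(t)=\frac{2\pi}{T}\sum_{k:\,z_k=-1}\cos kt\,.
\]
In the frame rotating with spin $k$, the Hamiltonian of that spin has period
$2\pi$ and norm at most $n^{-2}$. Its average is $(\pi/T)\Op{S}_x$ if $z_k=-1$,
and zero otherwise. Replacing it by its average changes the propagator by
$O(n^{-4})$ in each of the $n^3$ periods. A rotation by $\pi$ about the $x$ axis
reverses the sign of the state $S_z=0$. Hence $\zeta_k=z_k+O(1/n)$.

For a given gate $\Op{O}$ take $K$ copies of this system. Identify their states
$|\psi\rangle$ with the eigenvectors of $\Op{O}$, and shift the energy of each
copy to produce the corresponding eigenvalue at time $T$. Then $F$ is the
modulus of Eq.~(\ref{eq:multi}). After the rescaling used in step (vii),
$F^*=2v-1-O(1/n)$, with or without the energy limit. This is $1-o(1)$ for a
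satisfiable formula and $o(1)$ otherwise, while $N\le27Km=n_c^{1+o(1)}$.
Statement (III) follows.

In conclusion, under ETH the factorial scaling suggested in Ref.~\cite{pk02} is
a property of the control problem itself. For $K\le N/\log N$ dynamic
programming is optimal up to the constant in the exponent. Restricting the
target to a register of fixed size lowers the worst-case cost from at least
$2^{\Omega(N^2)}$ to $(N!)^{\Theta(1)}$, but the passive levels prevent any
further reduction of its order. For $K>N/\log N$ the exponents in (I) and (II)
still differ, by a factor of at most order $\log N$, and this gap is left open.
The constant $A$ in (II) is large and has not been optimized. The hard systems
are also specially constructed, and their register states need not be
eigenstates of $\Op{H}_0$, so the results do not predict the cost for any
particular molecule. They do show that a method guaranteed to be efficient must
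use more about the molecule than its controllability.

\end{document}
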